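\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\BG}{\mathsf G}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Watermelons in the uniform spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the probability that the uniform spanning tree on the square lattice contains a $k$-leg watermelon, that is, $k$ disjoint paths joining two groups of $k$ sites at a large distance $r$. Earlier calculations concerned forests with one component per leg, and gave a power law with one logarithmic factor or with none. We prove that in the tree itself the power of the logarithm grows with the number of legs. The probability is asymptotic to a constant times $r^{-(k^2-1)/2}(\ln r)^{k-1}$ in the bulk and $r^{-k(k+1)}(\ln r)^{k}$ near an open boundary, and we find both constants for every $k$. Near a closed boundary it is of order $r^{-k(k-1)}(\ln r)^{k-1}$. The proof combines the Kirchhoff theorem for a network whose nodes are the legs, an exact evaluation of Toeplitz determinants, and a law of large numbers for the electric conductance between neighboring legs.
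\end{abstract}

\section{Introduction}\label{sec:intro}

The uniform spanning tree (UST) owes its solvability to its connections with electric networks~\cite{Kirchhoff} and with the loop-erased random walk (LERW)~\cite{Pemantle,Wilson}. In two dimensions its branches converge to the Schramm--Loewner evolution SLE$_2$~\cite{LSW}, and its correlations are expected to follow a logarithmic conformal field theory (CFT) with central charge $c=-2$. Logarithms have been found in the height correlations of the related Abelian sandpile~\cite{PGPR,Ruelle} and in several connectivity functions of trees and dense polymers~\cite{VJ,MDJ,LPW}.

A basic non-local event in the model is the $k$-leg watermelon, in which $k$ disjoint paths connect two distant groups of sites. Its exponents were predicted by Coulomb gas methods~\cite{DS} and derived by Kenyon~\cite{Kenyon}. Fomin's determinant~\cite{Fomin} led to a general theory of such connections between boundary points~\cite{KL,KW,KKP}. Recently Berestycki, Lis, Liu and Peltola~\cite{BLLP} described the scaling limit of $k$ disjoint branches leaving an interior point.

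Whether the watermelon probability contains a logarithm has been a matter of debate. For odd $k$, Ivashkevich and Hu~\cite{IH} and Gorsky, Nechaev, Poghosyan and Priezzhev~\cite{GNPP} obtained the bulk power law multiplied by $\ln r$. Nurligareev and Povolotsky~\cite{NP} observed that this factor belongs to the finite part of a divergent determinant and disappears after normalization. They placed an auxiliary root at one end of every leg and derived pure power laws near open and closed boundaries.

These determinants count forests in which different legs lie in different components. In the spanning tree itself the legs are joined by further paths, which we call \emph{bridges}, and the determinants do not count these. The distinction is the same as that between alternating and monochromatic arms in percolation, where the monochromatic problem is much harder and has different exponents~\cite{BN,NQSZ,Cai}.

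In this article we solve the watermelon problem in the tree itself, without auxiliary roots. The exponents are those of the forest, but every bridge contributes a factor $\ln r$. Thus arbitrarily high powers of the logarithm occur in two-point probabilities of the UST. In the bulk and near an open boundary we obtain the exact leading asymptotics for all $k$. Near a closed boundary we determine the order of magnitude.

The weight of a bridge is the electric conductance between the two legs that it joins. This conductance is random, and the main part of the work is to prove a law of large numbers for it under the conditioning on a watermelon. We use the idea of cascade relations of Lawler and Werner~\cite{LW} and variants of the SLE derivative martingales of~\cite{LSWexp}. A decomposition into scales transfers these to the lattice, in the spirit of Masson's work on LERW~\cite{Masson}.

Section~\ref{sec:results} contains the definitions, the main theorems and their discussion. In Section~\ref{sec:kirchhoff} we write the watermelon probability as a forest weight times the mean of a polynomial in the conductances. The forest weight is computed in Section~\ref{sec:det}, and the conductances are estimated in Section~\ref{sec:cond}. The proofs are completed in Section~\ref{sec:final}.

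\section{Spanning trees, legs and bridges}\label{sec:results}

\subsection{Definitions and results}

We consider three settings.
\begin{itemize}
\item In the \emph{bulk}, the lattice is $\Z^2$ and $k\geq2$. Let $\mathbf s_{2a}=(a,a)$ and $\mathbf s_{2a+1}=(a+1,a)$ be the sites of the diagonal staircase. As in~\cite{IH,GNPP}, the endpoints form zigzags,
\[
I=\{\mathbf s_0,\dots,\mathbf s_{k-1}\},\qquad J=I+(r,r).
\]
\item Near the \emph{open boundary}, the lattice is $\Z\times\Z_{>0}$, the row $\Z\times\{0\}$ is wired, and $k\geq1$. As in~\cite{NP},
\[
I=\{(1,1),\dots,(k,1)\},\qquad J=I+(r,0).
\]
\item Near the \emph{closed boundary}, the lattice and the sets $I,J$ are the same as in the open case, there is no wired row, and $k\geq2$.
\end{itemize}
Let $\Lambda_N$ be the part of the lattice in $(-N,N)^2$. We glue the sites outside $\Lambda_N$, including the wired row if there is one, into a single vertex $\partial$. Let $\PP_N$ be the law of the UST $\mathcal F$ of this graph, and let $\PP$ be its weak limit as $N\to\infty$~\cite{Pemantle,BLPS}.

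A \emph{watermelon} $\gamma$ is a family of $k$ vertex-disjoint self-avoiding paths from $I$ to $J$, called \emph{legs}, that do not use the wired row. We denote by $\mathcal W_k$ the event that $\mathcal F$ contains a watermelon. The Barnes function is denoted by $\BG$, so that $\BG(1)=1$ and $\BG(z+1)=\Gamma(z)\BG(z)$.

\begin{theorem}\label{th:main}
Fix $k$ and let $r\to\infty$. In the bulk,
\begin{equation}\label{eq:bulk}
\PP(\mathcal W_k)\sim k\Big(\frac{k}{2\pi^2}\Big)^{k-1}\BG\Big(\frac{k+1}2\Big)^2\BG\Big(\frac{k+3}2\Big)^2\,\frac{(\ln r)^{k-1}}{r^{(k^2-1)/2}}.
\end{equation}
Near the open boundary,
\begin{equation}\label{eq:open}
\PP(\mathcal W_k)\sim (k+1)\Big(\frac{4k+2}{\pi^2}\Big)^{k}\BG(k+1)\BG(k+2)\,\frac{(\ln r)^{k}}{r^{k(k+1)}}.
\end{equation}
Near the closed boundary,
\begin{equation}\label{eq:closed}
\PP(\mathcal W_k)\asymp\frac{(\ln r)^{k-1}}{r^{k(k-1)}}.
\end{equation}
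\end{theorem}

Here $\asymp$ means that the ratio stays between two positive constants. Throughout, $c$ and $K$ denote positive constants that may depend on $k$ and may change from line to line.

Our second result explains the logarithms. Draw the legs, the edges between consecutive sites of $I$ and of $J$, and, in the open case, the edges from $I\cup J$ to the wired row. A \emph{gap} is a region between two consecutive legs, or between the wired row and a leg next to it. These two curves are the \emph{sides} of the gap. There are $k$ gaps in the bulk, $k+1$ near the open boundary and $k-1$ near the closed one. For a gap $g$, let $C_g$ be the effective conductance between its sides through $g$, every edge being a unit resistor.

Let $\mathbf P$ be the law of the legs in the forest model of~\cite{NP}. That is, we take the uniform spanning forest with additional roots $I$ and condition on the sites of $J$ being joined to distinct sites of $I$. An explicit formula for $\mathbf P$ is given in Section~\ref{sec:mtt}. Put
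\[
\nu(s)=\frac{s^2-1}{2}\quad\text{in the bulk},\qquad \nu(s)=s(s+1)\quad\text{near the open boundary}.
\]

\begin{theorem}\label{th:lln}
In the bulk and near the open boundary, for every gap $g$ and every $p\geq1$,
\[
\lim_{r\to\infty}\mathbf E\Big|\frac{C_g}{\ln r}-\beta\Big|^p=0,\qquad\text{where }\ \beta=\frac2\pi\,\nu'(k).
\]
Thus $\beta=2k/\pi$ in the bulk and $\beta=(4k+2)/\pi$ near the open boundary.
\end{theorem}

\subsection{Discussion of the results}

For $k=1$, formula~\eqref{eq:open} says that two sites next to the open boundary lie in the same component with probability $\sim12\pi^{-2}r^{-2}\ln r$. For three legs in the bulk, formula~\eqref{eq:bulk} gives $\frac{27}{4}\pi^{-4}r^{-4}(\ln r)^2$.

There is no conflict with~\cite{NP}. Proposition~\ref{prop:det} below confirms the pure power law for rooted forests, including the bulk case discussed in the last remark of that paper. To turn such a forest into a tree, one adds $k-1$ bridges, or $k$ bridges if the legs must also be joined to the wired row. A bridge may lie at any scale between $1$ and $r$ around either endpoint, which accounts for its factor $\ln r$.

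The value of $\beta$ has the following heuristic explanation. A random walk passes through the whole length of a gap with probability about $e^{-\pi C_g}$, and such a walk amounts to one more leg. More generally, the weight $e^{-\pi hC_g}$ with $h=s(s+1)/2$ acts as $s$ additional legs and changes the exponent from $\nu(k)$ to $\nu(k+s)$. Differentiation at $h=0$ gives $\pi\beta=2\nu'(k)$.

There is also an independent, non-rigorous check. In the critical random cluster model with $q\to0$, every superfluous bridge has weight $\sqrt q$. For $k=2$, Theorem~\ref{th:lln} gives the two gaps together a conductance $4/\pi$ per unit of logarithmic scale. The backbone exponent should therefore be smaller than the alternating four-arm exponent by $4\sqrt q/\pi$ to first order. This agrees with the expansion at $\kappa=8$ of the exact equation in~\cite{NQSZ}.

In logarithmic CFT, a factor $(\ln r)^m$ in a two-point function is the usual sign of a Jordan cell of rank $m+1$. Theorem~\ref{th:main} thus suggests that a theory describing all connectivity events of the UST needs Jordan cells of unbounded rank.

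\section{Kirchhoff theorem and conductances}\label{sec:kirchhoff}

\subsection{Matrix tree theorem for the legs}\label{sec:mtt}

Near the closed boundary we attach a self-loop to every site of the lowest row, so that all degrees equal $4$. This does not change the Laplacian $\Delta$. Let $G_N^V$ be the inverse of $\Delta$ with Dirichlet conditions on $\partial\cup V$. For a finite set of sites $A$, put
\[
w_N^V(A)=\det\big[G_N^V(x,y)\big]_{x,y\in A}.
\]
We omit $V$ when it is empty, and we omit $N$ on the infinite lattice. We use the following standard facts~\cite[Chapter~9]{LL}. For disjoint $A,B,V$,
\begin{equation}\label{eq:chain}
w^V(A\cup B)=w^V(A)\,w^{V\cup A}(B),\qquad w^{V\cup A}(B)=w^V(B)\,e^{-m^V(A,B)},
\end{equation}
where $m^V(A,B)\geq0$ is the mass of random walk loops that meet $A$ and $B$ and avoid $V$. The weights $w^V(\eta)$ of the self-avoiding paths from $x$ to $y$ sum to $G^V(x,y)$, and after normalization they give the law of LERW. For a path from $x$ to $V\cup\partial$, with its last site omitted, $w^V(\eta)$ is its LERW probability.

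Fix a watermelon $\gamma$. Consider the network whose nodes are the legs and $\partial$. The conductance between two nodes is the total weight of the walks that join them without meeting any node on the way, each intermediate visit having weight $1/4$. Let $\mathcal K_N(\gamma)$ be the weighted number of spanning trees of this network, and let $c_N(\gamma)$ be the total conductance at $\partial$.

The trees containing $\gamma$ are the spanning trees of the graph in which every leg is contracted. Apply the matrix tree theorem to this graph and take the Schur complement onto the legs. Together with Jacobi's complementary minor formula, this gives
\begin{equation}\label{eq:finite}
\PP_N(\gamma\subset\mathcal F)=w_N(\gamma)\,\mathcal K_N(\gamma).
\end{equation}
Define $\mu_N=w_N$ near the open boundary and $\mu_N=c_Nw_N$ in the other two settings. Let $\mathcal K(\gamma)$ be the weighted number of spanning trees of the corresponding network on the infinite lattice. Its nodes are the legs and, in the open case, the wired row.

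\begin{proposition}\label{prop:factor}
The measures $\mu_N$ converge in total variation to a finite measure $\mu$. If $Q_k$ is its mass, then $\mathbf P=\mu/Q_k$ and
\begin{equation}\label{eq:factor}
\PP(\mathcal W_k)=Q_k\,\mathbf E[\mathcal K(\gamma)].
\end{equation}
Near the open boundary $\mu=w$. In the other settings, for any $o\in I$,
\begin{equation}\label{eq:Q}
\mu(\gamma)=w^{\{o\}}(\gamma\setminus\{o\}),\qquad Q_k=\lim_{N\to\infty}\frac{1}{G_N(o,o)}\sum_\gamma w_N(\gamma).
\end{equation}
\end{proposition}

\begin{proof}
In the open case both factors in~\eqref{eq:finite} converge. In the other cases, recurrence gives $c_N\to0$, and hence $\mathcal K_N/c_N\to\mathcal K$. Since $G_N(o,x)=G_N(o,o)+O(1)$ for fixed $x$, we also have $c_NG_N(o,o)\to1$. By~\eqref{eq:chain}, $\mu_N$ converges pointwise to the measure in~\eqref{eq:Q}. In all cases $\PP(\gamma\subset\mathcal F)=\mu(\gamma)\mathcal K(\gamma)$.

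A tree contains at most one watermelon. Indeed, the net number of legs using an edge is determined by the numbers of sites of $I$ and $J$ on either side of that edge. Summing over $\gamma$ gives $\PP(\mathcal W_k)=\sum\mu(\gamma)\mathcal K(\gamma)$.

The edges at $I$ already connect the legs to each other and to the wired row, if it is present. Hence $\mu_N(\gamma)\leq\PP_N(\gamma\subset\mathcal F)$. By Wilson's algorithm and recurrence, the diameter of the tree path between two fixed sites is tight as $N\to\infty$. Thus $\mu_N\to\mu$ in total variation. The same holds for $w_N/G_N(o,o)$ in the bulk and closed cases, because $c_N\geq1/G_N(o,o)$. Finally, $w_N(\gamma)$ is proportional to the number of forests rooted at $I\cup\partial$ with legs $\gamma$. This identifies $\mu/Q_k$ with $\mathbf P$.
\end{proof}

A walk between two nodes either stays in one gap or is a single edge at $I$ or $J$. Therefore
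\begin{equation}\label{eq:poly}
\mathcal K=\sum_g\prod_{g'\neq g}C_{g'}+\cdots\quad\text{(bulk, open)},\qquad
\mathcal K=\prod_gC_g+\cdots\quad\text{(closed)},
\end{equation}
where the dots stand for polynomials of lower degree in the $C_g$ with bounded non-negative coefficients.

\subsection{A priori bounds}

\begin{lemma}\label{lem:apriori}
In all three settings, for large $r$ and every gap $g$,
\[
C_g\geq c\ln r\qquad\text{and}\qquad\sum_\gamma\mu(\gamma)\,e^{cC_g}\leq K.
\]
\end{lemma}

\begin{proof}
For $2k<p<r/2$, the boundary of the lattice square of radius $p$ around a site of $I$ separates $I$ from $J$. It therefore contains a path across $g$ of length at most $8p$. These paths are disjoint, so $C_g\geq\sum1/(8p)\geq c\ln r$.

Let $A$ and $B$ be the sides of $g$. In the bulk and closed cases, let $o$ be the initial site of $B$. In the open case, let $o=(0,0)$ and use loops in the whole plane. Put $m=m^{\{o\}}(A,B)$. By~\eqref{eq:chain}, $\mu(\gamma)e^{m}$ is at most the product over the legs $\eta$ of the weights $w^{\{o\}}(\eta\setminus\{o\})$. Each factor has a bounded sum, because $G^{\{o\}}(i,j)\leq G^{\{o\}}(i,i)\leq K$ for $i\in I$. Thus $\sum\mu(\gamma)e^m\leq K$, and it remains to show that $C_g\leq K(1+m)$.

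This claim is symmetric in $A$ and $B$, so assume that $A$ has the smaller diameter $d$. Let $d_A$ and $d_B$ be the distances to the two sets, and put $\delta=\max(d_A,d_B)$. The function $\min(1,2d_A/\delta)$ vanishes on $A$. It equals $1$ on $B$ and wherever $d_A\geq d+k$, and its gradient is $O(1/\delta)$. By the Dirichlet principle,
\[
C_g\leq K+K\sum_{z:\ \delta(z)\leq d/1000}\delta(z)^{-2}.
\]
For $z$ in this sum, consider the three annuli around $z$ with radii $4^p\delta(z)$ and $4^{p+1}\delta(z)$, where $p=1,2,3$. Both $A$ and $B$ cross them, and one of them contains neither $o$ nor its reflection in the line $y=1/2$. The loops in that annulus which surround $z$ have mass at least $c$, and they meet both $A$ and $B$. In the closed case we fold these loops onto the half-lattice, which loses at most a factor $2$ in mass.

A given loop arises in this way only if $\delta(z)$ is comparable to its diameter and $z$ lies within a distance of that order from it. The sum of $\delta(z)^{-2}$ over such $z$ is bounded. Hence the sum above is at most $Km$.
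\end{proof}

\section{Evaluating the determinants}\label{sec:det}

The half-plane part of the next proposition is due to~\cite{NP}. For even $k$ in the bulk we correct the signs by a twist, as is done for annuli in~\cite{Kenyon,BLLP}.

\begin{proposition}\label{prop:det}
Put $A(s)=\BG(s+1)\BG(s+2)\,\pi^{-s}r^{-s(s+1)}$. As $r\to\infty$,
\[
Q_k\sim A(k)\ \ \text{(open)},\qquad Q_k\sim A(k-1)\ \ \text{(closed)},\qquad Q_k\sim4^{1-k}A\Big(\frac{k-1}2\Big)^2\ \ \text{(bulk)}.
\]
\end{proposition}

\begin{proof}
Suppose that $f(x)$ has a complete asymptotic expansion in powers of $1/x$ beginning with $\pm\alpha/(\pi x^2)$, where $\alpha>0$. Then
\begin{equation}\label{eq:smalldet}
\Big|\det_{0\leq a,b<m}f(r+a-b)\Big|\sim\alpha^mA(m).
\end{equation}
Indeed, repeated differences of rows and columns turn the entries, up to row and column signs, into $\alpha\pi^{-1}(a+b+1)!\,r^{-2-a-b}(1+o(1))$, and $\det[(a+b+1)!]=\prod_{a<m}a!\,(a+1)!$.

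\emph{Half-plane.} Only one pairing of $I$ with $J$ is possible. The all minors matrix tree theorem~\cite{Chaiken} then gives
\begin{equation}\label{eq:allminors}
\sum_\gamma w_N(\gamma)=\big|\det[G_N(i,j)]_{i\in I,\,j\in J}\big|.
\end{equation}
In the open case, the image method and the expansion of the potential kernel~\cite{FU} show that~\eqref{eq:smalldet} applies with $\alpha=1$. In the closed case, take first differences of rows and columns. One entry is asymptotic to $G_N(o,o)$, and the others stay bounded. By~\eqref{eq:Q}, $Q_k$ is the absolute value of a determinant of size $k-1$ formed by second differences of a function with leading term $-\pi^{-1}\ln x$. Again $\alpha=1$.

\emph{The staircase.} Place charges $q_t=\theta_t-\theta_{t-1}$ at the sites $\mathbf s_t$, with $\theta$ finitely supported. Let $u_t$ be their potential at $\mathbf s_t$. We index the sites of each diagonal by $x+y$. Away from the staircase, the potential on a diagonal is obtained from that on the previous one by the Fourier multiplier
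\[
\varrho(\phi)=\frac{1-|\sin\phi|}{\cos\phi},
\]
which is the bounded root of $\cos\phi\,(\varrho+\varrho^{-1})=2$. Consequently $\hat q=(2-2\cos\phi+2|\sin\phi|)\,\hat u$. Put $v_t=q_t+2u_{t-1}+2u_{t+1}$. A direct calculation gives
\begin{equation}\label{eq:uv}
u_t-u_{t+1}=\tfrac12\big(\theta_t-(\mathsf P\theta)_t\big),\qquad v_t-v_{t+1}=(\mathsf S\theta)_t,
\end{equation}
where $\mathsf P$ and $\mathsf S$ are the convolutions with symbols $\varrho$ and $2|\sin\phi|$. The kernel of $\mathsf S$ is supported on even integers, with value $\chi(a)$ at $2a$. The kernel of $\mathsf P$ is supported on odd integers, with value $p(a)$ at $2a-1$. Since $2\varrho\cos\phi=2-2|\sin\phi|$, we have
\begin{equation}\label{eq:kernels}
\chi(a)=\frac{4}{\pi(1-4a^2)},\qquad p(a)=-\sum_{l\geq0}(-1)^l\chi(a+l)\quad(a\geq1).
\end{equation}
In particular, $p(a)$ has a complete expansion beginning with $1/(2\pi a^2)$.

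\emph{Odd $k=2m+1$.} The edges available to a leg at an inner site of a zigzag lie on one side of the zigzag. Hence the cyclic order of the legs around $I$, and around $J$, is fixed. Two possible pairings differ by a cyclic shift, which is an even permutation. Thus~\eqref{eq:allminors} holds. Taking differences as in the closed case and using~\eqref{eq:uv}, we obtain a determinant of size $2m$. It splits by parity into two determinants of the form~\eqref{eq:smalldet} with $\alpha=1/4$, as required.

\emph{Even $k=2m$.} Join the midpoint of the last edge of $I$ to the midpoint of the first edge of $J$ by a straight segment. Reverse the signs of the entries of $\Delta$ on the edges $\mathbf s_t\mathbf s_{t+1}$, $k-1\leq t<2r$, which this segment crosses. Delete the rows $I$ and the columns $J$, and expand the resulting minor over path systems $\gamma$.

A cycle avoiding $\gamma$ does not separate $I$ from $J$, so it crosses the segment an even number of times. The determinant on the complement of $\gamma$ is therefore unchanged. If the pairing is the cyclic shift by $l$, its sign is $(-1)^l$, and the number of crossings of the segment by the legs has the parity of $l$. All terms thus have the same sign. So $\sum w_N(\gamma)$ is the absolute value of the twisted minor divided by $\det\Delta$.

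Represent the minor by replacing the rows $I$ with the unit vectors at $J$, and multiply by $G_N$ on the right. We find that $\sum w_N(\gamma)$ is the absolute determinant of the linear map
\[
(q_0,\dots,q_{2r})\longmapsto(v_k,\dots,v_{2r};\ u_{2r},\dots,u_{2r+k-1}),
\]
where now $q$ is arbitrary and $u=G_Nq$. Replacing the last $k-2$ outputs by $v_{2r+1},\dots,v_{2r+k-2}$ multiplies the determinant by $2^{k-2}$. Next we make unimodular changes of variables. The inputs become the total charge and $\theta_0,\dots,\theta_{2r-1}$. The outputs become
\[
v_{2r},\qquad v_t-v_{t+1}\quad(k\leq t\leq2r+k-3),\qquad u_{2r}-u_{2r+1},\qquad\tfrac12(u_{2r}+u_{2r+1})-\tfrac14v_{2r}.
\]
The only unbounded entry is the coefficient of the total charge in $v_{2r}$, which is asymptotic to $4G_N(o,o)$. By~\eqref{eq:uv}, on neutral charges the last two outputs converge to $-\frac12(\mathsf P\theta)_{2r}$ and $\frac14(\mathsf P\theta)_{2r-1}$. The remaining determinant splits by parity into two equal factors, and
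\begin{equation}\label{eq:Qeven}
Q_k=2^{2-k}\cdot4\cdot\tfrac18\,\mathcal D^2=2^{1-k}\mathcal D^2.
\end{equation}
Here $\mathcal D$ is the determinant with columns $0\leq a<r$, rows $\chi(b-a)$ for $m\leq b\leq r+m-2$, and last row $p(r-a)$.

Let $\mathcal D(b)$ be the same determinant with last row $\chi(b-a)$. It is a rational function of $b$ with at most simple poles at $-\frac12,\frac12,\dots,r-\frac12$. It vanishes at $m,\dots,r+m-2$ and is $O(b^{-2})$ at infinity. These properties determine it up to a constant. In terms of Pochhammer symbols,
\[
\mathcal D(r+m-1+l)=\mathcal D_0\,\frac{(r)_l\,(m-\frac12)_l}{l!\,(r+m+\frac12)_l},\qquad \mathcal D_0=\det_{0\leq a,b<r}\chi(m+b-a).
\]
By~\eqref{eq:kernels} and Pfaff's transformation,
\[
|\mathcal D|=|\mathcal D_0|\,2^{\frac12-m}\,{}_2F_1\big(m+\tfrac12,m-\tfrac12;r+m+\tfrac12;\tfrac12\big)\sim2^{\frac12-m}|\mathcal D_0|.
\]
Up to sign, $\mathcal D_0$ is the Toeplitz determinant with the pure Fisher--Hartwig symbol $(1-z)^{1/2+m}(1-z^{-1})^{1/2-m}$. The exact formula of B\"ottcher and Silbermann~\cite{BS} gives
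\[
|\mathcal D_0|\sim\big|\BG(\tfrac32+m)\,\BG(\tfrac32-m)\big|\,r^{1/4-m^2}=A(m-\tfrac12),
\]
where we used $|\BG(\frac32-m)|=\pi^{1/2-m}\BG(m+\frac12)$. Substitution into~\eqref{eq:Qeven} completes the proof.
\end{proof}

\section{Evaluating the conductances}\label{sec:cond}

In this section we work in the bulk or near the open boundary. We add the legs one at a time and follow the conformal length of the region that remains.

\subsection{Random walk in grid domains}

A \emph{grid domain} is a bounded simply connected domain $D$ whose boundary consists of lattice edges. A \emph{boundary edge} joins a site in $D$ to a site on $\partial D$. For boundary edges $a,b$, let $L(a,b)$ be the Green function of $D$ between their inner ends. We extend $L$ additively to arcs. Note that $L(a,\cdot)$ is an exit distribution, so it has mass one. If the sites of $D$ form several components, we keep the one containing the LERW under consideration.

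We use four known results. All of them are uniform over grid domains.
\begin{itemize}
\item[(F1)] \cite{Fomin} Let $a,e,e',b$ appear in this order on the boundary, with $e=e'$ allowed. The total weight of the pairs consisting of a loop-erased walk from $a$ to $b$ and a walk from $e$ to $e'$ avoiding it is $L(a,b)L(e,e')-L(a,e')L(e,b)$.
\item[(F2)] \cite{Chelkak} If $a,b,e$ are distinct and $[b,e]$ is the arc not containing $a$, then
\[
L(a,[b,e])^2\asymp\frac{L(a,b)L(a,e)}{L(b,e)}.
\]
\item[(F3)] \cite{KL,CS} Let $\omega$ be the exit distribution of the walk from $z$, and let $\vartheta$ be the conformal angle seen from $z$. As $\dist(z,\partial D)\to\infty$, the law of $\vartheta$ under $\omega$ becomes uniform. Moreover, when the angles of $a$ and $b$ are bounded apart,
\[
L(a,b)=(1+o(1))\,\frac{\pi\,\omega(a)\,\omega(b)}{\sin^2\frac12(\vartheta_a-\vartheta_b)}.
\]
\item[(F4)] \cite{Uchiyama,LV} Let $\Phi$ map $D$ conformally onto the upper half-plane, with $\Phi(a)=0$ and $\Phi(b)=\infty$. As $\dist(\Phi^{-1}(\ii),\partial D)\to\infty$, the Loewner driving function of the LERW from $a$ to $b$ converges in law to $\sqrt2$ times a Brownian motion, uniformly on bounded time intervals. The same holds for the radial driving function of the reversed LERW from $z$ to $\partial D$, given its exit edge, as $\dist(z,\partial D)\to\infty$~\cite[Section~3]{LSW}.
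\end{itemize}
Some of these references use the union of unit squares centered at the sites instead of $D$. By the Beurling estimate, this changes the conformal coordinates by $o(1)$.

\subsection{Channels}

A \emph{channel} is a grid domain $D$ whose boundary is divided into four arcs. Two opposite arcs, the \emph{ends}, run along $I$ and $J$. The other two are the \emph{banks}. Let $f:(0,\ell)\times(0,\pi)\to D$ be the conformal map that takes the vertical sides to the ends. The curve $z(x)=f(x+\ii\pi/2)$ is the \emph{midline}.

A \emph{section} is an interval $U\subset[1,\ell-1]$ of length $|U|\geq1$. Through $f$ it determines one \emph{arc} on each bank. Its \emph{width} is $\max_{x\in U}|z'(x)|$.

We fix a large number $M$ and put $M_1=K_0M$, where $K_0$ is a sufficiently large constant. A section is \emph{short} if $|U|\leq M_1$, and \emph{long} otherwise. An \emph{$R$-system} is a family of at most $n$ sections with disjoint interiors, in which every short section has width at least $R$. By Koebe's theorems, the midline over such a short section stays at distance at least $c(M)R$ from $\partial D$. For a channel with a system, we define
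\[
\Pi_h(D)=\prod_U\exp\big(-\min(h|U|,M)\big).
\]
Note that $\Pi_h\Pi_{h'}\leq\Pi_{h+h'}$. The truncation at $M$ allows us to use scaling limits only in the short sections, where the channel is wide.

The exponents $h$ will range over a fixed finite set of positive numbers. The constants $c,K,K_0$ may depend on this set, but \emph{not} on $M,R,n,r,N$. We always assume that $n\geq1$, that $M_1\geq M/h$, and that $R$ is sufficiently large in terms of $M$.

\begin{lemma}\label{lem:geom}
Let $D$ be a channel with an $R$-system.
\begin{itemize}
\item[(a)] Let $\Phi$ map $D$ conformally onto the half-plane, sending a point of each end (possibly a corner) to $0$ and $\infty$. An arc of a section $U$ is mapped to an interval with endpoints $y_1,y_2$ satisfying $\big|\ln(y_2/y_1)-|U|\big|\leq K$. The hyperbolic length of the midline over $U$ is at most $|U|+K$.
\item[(b)] Let $u$ be a function on the sites of $D$ and of its boundary, interpolated linearly along edges. If $u=0$ on one arc of every section and $u=1$ on the other, then the discrete Dirichlet energy of $u$ is at least $\pi^{-1}\sum|U|$.
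\item[(c)] Let a lattice path in $D$ join the two ends, and let $D'$ be the channel between this path and one of the banks. The arcs on this bank define sections $U'$ of $D'$ with $|U'|\geq|U|$, and these form a $c(M)R$-system.
\end{itemize}
\end{lemma}

\begin{proof}
After a reflection, we may assume that the bank in question corresponds to the lower side of the rectangle and to the positive half-line.

(a) The function $\arg\Phi(f(\zeta))-\im\zeta$ is harmonic, is bounded by $\pi$, and vanishes on the horizontal sides. Its normal derivative at $x\in[1,\ell-1]$ is therefore $O(e^{-x}+e^{x-\ell})$. The Cauchy--Riemann equations give the first claim. Comparison with the infinite strip shows that the hyperbolic density on the midline is $1+O(e^{-x}+e^{x-\ell})$, which gives the second.

(b) Divide each lattice square into two triangles and interpolate $u$ linearly. The Dirichlet integral of the result is at most the discrete energy. In the rectangle, each vertical segment over a section contributes at least $1/\pi$ to this integral.

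(c) Let $\tilde f$ be the map associated with $D'$, and put $\psi=f^{-1}\circ\tilde f$. The maximum principle, with Neumann conditions on the vertical sides, gives $\im\psi(\zeta)\leq\im\zeta$. Hence $0<\psi'\leq1$ on the lower side. So $U'$ is a section and $|U'|\geq|U|$.

If $U'$ is short, then so is $U$, and $\psi'\geq1/M_1$ at some point of $U'$. Extend $\psi$ by reflection in the lower side. By the distortion theorem, $|\psi'|\geq c(M)$ on $U'+\ii\pi/2$. The image of this segment lies within distance $K$ of $U$ and at distance at least $c(M)$ from the boundary of the rectangle. The distortion theorem for $f$ now gives the bound on the width.
\end{proof}

\subsection{Adding one leg}

Let $D$ be a channel with an $R$-system. Let $a,b$ be boundary edges on its two ends with $L(a,b)>0$, and let $\eta$ be the LERW from $a$ to $b$. Fix one bank, and let $\Phi$ send $a,b$ to $0,\infty$ and this bank into the positive half-line. Let $\mathcal T$ be the set of boundary edges strictly between $a$ and $b$ on the side of this bank, ordered from $a$ to $b$. The mean conductance from $\mathcal T$ to the inner sites of $\eta$ is
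\[
\bar C=\sum_{e\in\mathcal T}\PP\big(\text{the walk from $e$ meets $\eta$ before leaving $D$}\big).
\]
The next lemma rests on an exact formula for $\bar C$, of the same type as the grove formulas of~\cite{KW}.

\begin{lemma}\label{lem:exact}
There is a constant $\lambda_0\in(0,\frac12)$ such that, for $0\leq\lambda\leq\lambda_0$,
\[
L(a,b)\,e^{\lambda\pi\bar C/3}\leq K^n\,\Pi_{1-\lambda}(D).
\]
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the complement of $\mathcal T$. A walk from $e\in\mathcal T$ that exits through $\mathcal S$ must meet $\eta$. For exits through $e'\in\mathcal T$ we use (F1), reversing the walk if $e'<e$. This gives
\[
\bar C=L(\mathcal T,\mathcal S)+\frac1{L(a,b)}\sum_{e,e'\in\mathcal T}L\big(a,\max(e,e')\big)\,L\big(\min(e,e'),b\big).
\]
Consequently $\bar C\leq\kappa(\mathcal T)+2\kappa'(\mathcal T)$, where the measures $\kappa,\kappa'$ are defined by
\[
\kappa(e)=L(e,\mathcal S),\qquad\kappa'(e)=\frac{L(a,e)\,L(b,[a,e])}{L(a,b)}.
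\]
Put $F(e)=L(a,[e,b])$. Three applications of (F2) give
\begin{equation}\label{eq:three}
\kappa(e)\asymp\kappa'(e)\asymp\frac{L(a,e)}{F(e)}\asymp\Big(\frac{L(a,e)L(b,e)}{L(a,b)}\Big)^{1/2}.
\end{equation}

Consider a short section $U$ with arc $[y_1,y_2]$, and apply (F3) at a site next to the midline over $U$. In the half-plane coordinate, $L$ becomes the kernel $dy\,dy'/(\pi(y-y')^2)$. The factors $\omega(a)$ and $\omega(b)$ cancel in $\kappa'$ and in ratios of values of $F$. We find that both $\kappa$ and $\kappa'$ give the arc mass $\pi^{-1}\ln(y_2/y_1)+o(1)$, and that $F$ is multiplied by $(1+o(1))\,y_1/y_2$ across the arc. The errors tend to zero as $R\to\infty$.

Let $\Sigma$ be the total length of the short sections, and let $B$ be the $\kappa$-mass of the part of $\mathcal T$ outside their arcs. By~\eqref{eq:three} and Lemma~\ref{lem:geom}(a),
\begin{equation}\label{eq:e1}
\pi\bar C/3\leq\Sigma+KB+Kn.
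\end{equation}
The function $F$ decreases from a value at most $1$ to $L(a,b)$. By~\eqref{eq:three}, passing an edge $e$ multiplies it by at most $e^{-c\kappa(e)}$. Hence
\begin{equation}\label{eq:e2}
L(a,b)\leq K^ne^{-\Sigma-cB}.
\end{equation}
Finally, $\kappa(\mathcal T)$ is the energy of the discrete harmonic measure of $\mathcal T$. Extend this function by $1$ along the boundary on the side of $\mathcal T$ and by $0$ on the other side. Assigning values to the two endpoints of $\eta$ changes the energy by $O(1)$. Lemma~\ref{lem:geom}(b) gives $\pi\kappa(\mathcal T)\geq\sum|U|-K$. If there are $n'$ long sections, it follows that
\begin{equation}\label{eq:e3}
\pi B\geq M_1n'-Kn.
\end{equation}
With $K$ from~\eqref{eq:e1} and $c$ from~\eqref{eq:e2}, choose $\lambda_0\leq c/(2K)$ and $K_0\geq2\pi/c$. Then \eqref{eq:e1}--\eqref{eq:e3} yield
\[
L(a,b)\,e^{\lambda\pi\bar C/3}\leq K^ne^{-(1-\lambda)\Sigma-Mn'}\leq K^n\,\Pi_{1-\lambda}(D).\qedhere
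\]
\end{proof}

\begin{lemma}\label{lem:sle}
Let $D'$ be the channel between $\eta$ and the fixed bank, with the system of Lemma~\ref{lem:geom}(c). If $s>0$ and $h>s(s+1)/2$, then $\EE\,\Pi_h(D')\leq K^n\,\Pi_{h+s}(D)$.
\end{lemma}

\begin{proof}
Let $g_t$ and $W_t$ be the Loewner maps and the driving function of $\Phi(\eta)$, so that $\partial_tg_t=2/(g_t-W_t)$. Define
\[
\tau(y)=\inf\{t:\ \max(|W_t|,\sqrt t)\geq y/20\}.
\]
Consider a section $U$ with arc $[y_1,y_2]$. If $U$ is long, or if $y_2<2y_1$, the inequality $|U'|\geq|U|$ already bounds its factor in $\Pi_h(D')$ by $K$ times its factor in $\Pi_{h+s}(D)$. So let $U$ be short and $y_2\geq2y_1$.

Let $\tau_0$ be the first time after $\tau(y_1)$ at which $\eta$ is at a lattice site, and let $\tau_1=\tau(y_2)$. The hull at time $\tau(y_1)$ has radius at most $y_1/5$. By the Beurling estimate, the edge being traversed at that time has an image of diameter $o(y_1)$ as $R\to\infty$. In particular $\tau_0<\tau_1$. Put
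\[
X_t=g_t(y_1)-W_t,\qquad A_U=\int_{\tau_0}^{\tau_1}\frac{2\,dt}{X_t^2}.
\]
We first show that
\begin{equation}\label{eq:UA}
e^{-|U'|}\leq Ke^{-|U|-A_U}.
\end{equation}
Write $g=g_{\tau_1}$ and $O=g(0^+)$. Let $\tilde\Phi$ map $D'$ onto the half-plane with $a,b$ sent to $0,\infty$, and let $[\tilde y_1,\tilde y_2]$ be the image of the arc. The maximum principle gives $\arg\tilde\Phi\geq\arg(g\circ\Phi-O)$ in $D'$, and both functions vanish on the bank. Comparing normal derivatives and using that $g'$ increases on the positive half-line, we obtain
\[
\frac{\tilde y_1}{\tilde y_2}\leq\frac{g(y_1)-O}{g(y_2)-O}\leq\frac{y_1\,g'(y_1)}{g(y_2)-g(y_1)}.
\]
The Loewner equation gives $g'(y_1)\leq e^{-A_U}$, $g(y_2)\geq y_2$ and $g(y_1)\leq g(y_2/2)\leq2y_2/3$. Now Lemma~\ref{lem:geom}(a), applied to $D$ and to $D'$, gives~\eqref{eq:UA}.

Suppose for a moment that after $\tau_0$ the driving function is $\sqrt2$ times a Brownian motion. Choose $\delta\in(0,1)$ with $s(s+1+2\delta)\leq2h$, and put $V_t=X_t+\delta g_t(y_1)$. With $x=X_t/V_t\in(0,1]$, the It\^o drift of $V_t^s$ is
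\[
\frac{V_t^s}{X_t^2}\big(2s(1+\delta)x+s(s-1)x^2\big)\leq\frac{2hV_t^s}{X_t^2},
\]
since the bracket increases in $x$. Thus $V_t^s\exp(-h\int_{\tau_0}^t2X^{-2})$ is a supermartingale. We have $V_{\tau_0}\leq3y_1$. We also have $V_{\tau_1}\geq\delta y_2/200$. Indeed, either $|W_{\tau_1}|=y_2/20$, or $\tau_1=y_2^2/400$ and $g(y_1)\geq2\tau_1/y_2$, because $X_t\leq y_2$ up to $\tau_1$. Optional stopping gives
\begin{equation}\label{eq:block}
\EE\big[e^{-hA_U}\,\big|\,\eta[0,\tau_0]\big]\leq Ke^{-s|U|}.
\end{equation}

We now return to the lattice. Given $\eta[0,\tau_0]$, the rest of the path is a LERW in the slit domain. Fact (F4) applies to it with the map $(g_{\tau_0}\circ\Phi-W_{\tau_0})/y_1$, because the preimage of $\ii$ is at distance at least $c(M)R$ from the boundary. After scaling by $y_1$, the initial data and $y_2$ range over a compact set. The bounded functional $e^{-hA_U}$ is upper semicontinuous in these data and in the driving function. Since the right side of~\eqref{eq:block} is at least $c(M)$, the bound also holds for the LERW when $R$ is large, with $K$ doubled.

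The factor of $U$ in $\Pi_h(D')$ is at most $e^{-M}+Ke^{-h|U|-hA_U}$. Each $A_U$ is determined before the time $\tau_0$ of the next section. Successive conditioning completes the proof.
\end{proof}

Write $w_D(\eta)$ for the weight of the inner sites of $\eta$ with Dirichlet conditions outside $D$, so that $\sum_\eta w_D(\eta)=L(a,b)$. Lemma~\ref{lem:exact} with $\lambda=0$ and Lemma~\ref{lem:sle} give the recursion
\begin{equation}\label{eq:rec}
\sum_\eta w_D(\eta)\,\Pi_h(D')\leq K^n\,\Pi_{h+s+1}(D)\qquad\text{if }\ h>s(s+1)/2.
\end{equation}
The new exponent satisfies $h+s+1>(s+1)(s+2)/2$. Thus~\eqref{eq:rec} can be iterated, and every leg increases $s$ by one.

\subsection{The initial channel}\label{sec:initial}

Let $N\geq r^2$ and fix a small $\eps>0$. Near the open boundary, let $D_0$ be the half-box with the rectangle $[1,k]\times[0,1]$ and its translate by $(r,0)$ removed. The boundaries of these rectangles are its ends. We put $k_0=0$ and $\hat\mu=\mu_N$, and we let $\mathcal E$ be the sure event.

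In the bulk we add one more path, in order to obtain a simply connected domain. By~\eqref{eq:chain},
\[
\mu_N(\gamma)=c_N(\gamma)\,w_N(\gamma)=\sum_\rho w_N(\gamma\cup\rho),
\]
where $\rho$ runs over the self-avoiding paths from $\partial$ that end on their first visit to $\gamma$. Put $\hat\mu(\gamma,\rho)=w_N(\gamma\cup\rho)$. Call the leg reached by $\rho$ the \emph{first leg}, and put $k_0=1$. Let $D_0$ be the box slit along $\rho$, the first leg and the two zigzags. Its ends go around the zigzags.

Let $\mathcal E$ be the event that $\rho$ stays at distance greater than $r^{1-\eps}$ from $I\cup J$. Given $\gamma$, the path $\rho$ is the loop-erasure of a walk from $\partial$ to $\gamma$. A walk that reaches distance $r/2$ from $I$ hits $\gamma$ before $\partial$ with probability at least $c$. By the Beurling estimate, it reaches distance $r^{1-\eps}$ from $I$ before hitting $\gamma$ with probability at most $Kr^{-c\eps}$. The same holds for $J$. Hence
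\begin{equation}\label{eq:E}
\hat\mu(\mathcal E^{\mathrm c}\mid\gamma)\leq Kr^{-c\eps}.
\end{equation}

In both settings, the \emph{far part} of $\partial D_0$ is the arc formed by the sides of the box other than the wired row, together with $\rho$ in the bulk. Let $\EE_0$ denote summation over the first leg and $\rho$, with weight $w_N$, restricted to $\mathcal E$. In the open case there is nothing to sum over.

\begin{lemma}\label{lem:initial}
Let $s>0$ and $h>s(s+1)/2$. Choose $T$ large, then $M\geq hT$, then $R$ large. For all large $r$, on $\mathcal E$, the channel $D_0$ has an $R/M_1$-system whose arcs avoid the far part, such that $nT=(2-4\eps)\ln r+O(1)$ and
\[
\EE_0\,\Pi_h(D_0)\leq K^ne^{2M}\exp\big(-\tfrac12nT\,\nu(s+k_0)\big).
\]
The constant $K$ does not depend on $T$ or $\eps$.
\end{lemma}

\begin{proof}
Put $R_p=Re^{pT}$ for all $p\geq0$ with $R_p\leq r^{1-2\eps}$. Around each of $I$ and $J$ we will choose separating curves $\Gamma_p$ lying between the radii $R_p/5$ and $2R_p$. They bound $n$ annuli in total. The midline crosses every annulus, and we take one crossing interval $U$ for each.

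These intervals have the required properties. If $x\notin[1,\ell-1]$, the ends have harmonic measure at least $c$ from $z(x)$. By the Beurling estimate, $z(x)$ is then within distance $K$ of $I\cup J$. Hence $U\subset[1,\ell-1]$. Koebe's bound on the hyperbolic density and Lemma~\ref{lem:geom}(a) give $|U|\geq T/2-K\geq1$. A crossing has Euclidean length at least $R$, so a short section has width at least $R/M_1$. The far part has harmonic measure $O(r^{-\eps/2})$ from the midline over a section, so it contains no arc of a section. It therefore meets the arcs of at most two sections, which we discard at the cost of a factor $e^{2M}$.

\emph{Open boundary.} Let $\Gamma_p$ be the semicircles of radius $R_p$ about $(0,0)$ and $(r,0)$. Consecutive semicircles are at hyperbolic distance $T$ in the half-plane. By the Schwarz lemma $|U|\geq T-K$, and the claim follows from $h>\nu(s)/2$.

\emph{Bulk.} Let the first leg join $i$ to $j$. Split its union with $\rho$ into the path $\xi$ from $\partial$ to $j$ and the path $\alpha$ from the branch point to $i$. Let $\xi_0$ be the part of $\xi$ up to its first site within distance $r^{1-\eps}$ of $\{i,j\}$. On $\mathcal E$ the branch point lies on $\xi_0$, and by~\eqref{eq:chain}
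\[
w_N(\xi\cup\alpha)\leq w_N(\xi)\,w_N^{\xi_0}(\alpha).
\]
For an upper bound we may thus assume that, given $\xi_0$, the path $\alpha$ and the rest of $\xi$ are independent reversed LERWs in the box slit along $\xi_0$. Their targets are $i$ and $j$.

For either path, let $\Omega_p$ be the slit domain at the first step when its conformal radius at the target is at most $R_p$. This radius is then $(1+o(1))R_p$ as $R\to\infty$, and $D_0\subset\Omega_p$. Let $\varphi_p$ map $\Omega_p$ onto the unit disc, sending the target to $0$. Define $\Gamma_p=\{|\varphi_p|=\frac12\}$. It lies between the stated radii by the growth theorem. Let $Y_p^*$ be the maximum on $\Gamma_{p+1}$ of the Green function $-\ln|\varphi_p|$, extended by zero outside $\Omega_p$. By the Schwarz lemma and Lemma~\ref{lem:geom}(a), the section between $\Gamma_p$ and $\Gamma_{p+1}$ satisfies $e^{-|U|}\leq KY_p^*$. By successive conditioning, it suffices to prove that
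\begin{equation}\label{eq:radial}
\EE\big[(Y_p^*)^h\,\big|\,\Omega_{p+1}\big]\leq Ke^{-qT},\qquad q=\frac{s(s+2)}4=\frac{\nu(s+1)}2.
\end{equation}
The Green function extended by zero depends continuously on the driving function. By (F4), it is enough to bound the $h$-th moment of its maximum on $|\zeta|=\frac12$ for radial SLE$_2$ in the unit disc at time $T-1$.

Write the radial Loewner flow as $g_t(\zeta)=\exp(\ii(W_t+X_t)-Y_t)$, so that $Y_t$ is the Green function. With $\Xi=\cosh Y-\cos X$ we have
\[
dX=\frac{\sin X}{\Xi}\,dt-dW,\qquad d\ln\sinh Y=-\frac{\cosh Y}{\Xi}\,dt.
\]
Define $\varsigma>s/2$ by $h=\varsigma(2\varsigma+1)$, and put $q_1=\varsigma(\varsigma+1)>q$. Since $\sin^2X\leq\Xi\,(1+\cos X)$, the drift of $\Xi^\varsigma$ is
\[
\varsigma\,\Xi^{\varsigma-2}\big(\varsigma\sin^2X-\sinh^2Y+\Xi\cos X\big)\leq\Xi^\varsigma\Big(\frac{h\cosh Y}{\Xi}-q_1\Big).
\]
Hence the drift of $(\sinh Y)^h(\Xi^\varsigma+\delta)$ is at most $-(\sinh Y)^h(q_1\Xi^\varsigma+\delta h/\Xi)$. For small $\delta>0$ we have $q_1\Xi^\varsigma+\delta h/\Xi\geq q(\Xi^\varsigma+\delta)$, as one sees by treating $\Xi\leq h/q$ and $\Xi>h/q$ separately. Therefore $\EE\,Y_t(\zeta)^h\leq Ke^{-qt}$ for $\frac14\leq|\zeta|\leq\frac34$.

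In this annulus $Y_t$ is non-negative and subharmonic. By the local maximum principle, which holds for every positive power~\cite[Theorem~9.20]{GT}, the maximum of $Y_t^h$ on $|\zeta|=\frac12$ is at most $K$ times its integral over the annulus. This proves~\eqref{eq:radial}.
\end{proof}

\section{Watermelon probabilities}\label{sec:final}

\subsection{Bulk and open boundary}

\begin{proof}[Proof of Theorem~\ref{th:lln}]
Take $N=N(r)\geq r^2$ so large that $\mu_N$ differs from $\mu$ by at most $Q_k/r$ in total variation. We split $\hat\mu$ into finitely many parts according to the first and last edges of all legs and, in the bulk, the choice of the first leg. The quantities $C_g$ always refer to the infinite lattice.

We expand $\hat\mu$ by~\eqref{eq:chain}. In the bulk we begin with the first leg and $\rho$. The remaining sites of $I\cup J$ then contribute a factor at most one, since they can be removed in an order in which each is adjacent to a Dirichlet site. The other $k-k_0$ legs lie side by side in $D_0$. We add them starting from the two banks and moving toward the gap $g$. Each contributes a factor $w_D(\eta)$, where $D$ is the current channel, and we keep the part of $D$ on the side of $g$.

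Let $\sigma(h)$ be the non-negative root of $\sigma(\sigma+1)=2h$. Fix $0<\lambda\leq\lambda_0$ and $\delta>0$. We claim that, for small $\eps$ and large $r$,
\begin{align}
\hat\mu\big[e^{-\lambda\pi C_g};\,\mathcal E\big]&\leq r^{-\nu(k+\sigma(\lambda))+\delta},\label{eq:low}\\
\hat\mu\big[e^{\lambda\pi\bar C_g/3};\,\mathcal E\big]&\leq r^{-\nu(k-1+\sigma(1-\lambda))+\delta}.\label{eq:up}
\end{align}
To define $\bar C_g$, choose a leg $\eta$ that borders $g$ and is not the first leg. Given everything else, $\eta$ is a LERW in the channel formed by its two adjacent gaps. We let $\bar C_g$ be the mean conductance $\bar C$ in this channel on the side of $g$.

To prove~\eqref{eq:low}, add all $k-k_0$ legs and call the final channel $D$. The arcs of its sections lie on the sides of $g$. Indeed, if $\partial D$ contains the far part, then that bank was kept at every step and its arcs are the initial ones. Lemma~\ref{lem:geom}(b), applied to the electric potential in $g$, gives $e^{-\lambda\pi C_g}\leq K\Pi_\lambda(D)$. Choose $0<s<\sigma(\lambda)$. Apply~\eqref{eq:rec} $k-k_0$ times and then use Lemma~\ref{lem:initial}. The left side of~\eqref{eq:low} is at most
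\[
K^ne^{2M}\exp\big(-\tfrac12nT\,\nu(k+s)\big)=r^{-(1-2\eps)\nu(k+s)+O(1/T)}.
\]
Take $s$ close to $\sigma(\lambda)$ and $\eps$ small, and then take $T$, $M$ and $R$ large, in this order. This gives~\eqref{eq:low}.

To prove~\eqref{eq:up}, add all legs except $\eta$ and call the resulting channel $D$. By Lemma~\ref{lem:exact}, the sum over $\eta$ is at most $K^n\Pi_{1-\lambda}(D)$. The same argument, with $k-k_0-1$ applications of~\eqref{eq:rec}, gives~\eqref{eq:up}.

Normalize $\hat\mu$ to a probability measure. Its mass is $r^{-\nu(k)+o(1)}$ by Proposition~\ref{prop:det}. Since $\sigma'(0)=2$, $\sigma(1)=1$ and $\sigma'(1)=2/3$, we have
\begin{align*}
\nu(k+\sigma(\lambda))&=\nu(k)+\lambda\pi\beta+O(\lambda^2),\\
\nu(k-1+\sigma(1-\lambda))&=\nu(k)-\lambda\pi\beta/3+O(\lambda^2).
\end{align*}
Fix $t>0$. Choose $\lambda$ small and then $\delta$ small. Markov's inequality applied to~\eqref{eq:low} and~\eqref{eq:up}, together with~\eqref{eq:E}, shows that each of the events
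\[
\{C_g\geq(\beta-t)\ln r\},\qquad\mathcal G=\{\bar C_g\leq(\beta+t)\ln r\}
\]
has probability tending to one.

The conditional mean of $C_g$, given everything except the interior of $\eta$, is at most $\bar C_g+K$. Indeed, the walks ending at the two endpoints of $\eta$ have bounded total weight. If the far part lies in $g$, wiring it to the side opposite $\eta$ can only increase the conductance. With $Z=C_g/\ln r$ we obtain
\[
\EE\big[\,|Z-\beta|;\,\mathcal G\big]\leq\EE[Z-\beta;\,\mathcal G]+2\,\EE(\beta-Z)^+\leq3t+o(1).
\]
Hence $Z\to\beta$ in probability, and by our choice of $N$ this also holds under $\mathbf P$.

Lemma~\ref{lem:apriori} and Proposition~\ref{prop:det} give
\begin{equation}\label{eq:tail}
\mathbf P(C_g>x\ln r)\leq Kr^{K-cx}.
\end{equation}
All moments of $Z$ are therefore bounded, and the convergence holds in every $L^p$.
\end{proof}

By Theorem~\ref{th:lln}, formula~\eqref{eq:poly} and H\"older's inequality,
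\[
\mathbf E[\mathcal K]\sim k\Big(\frac{2k}{\pi}\ln r\Big)^{k-1}\ \ \text{(bulk)},\qquad
\mathbf E[\mathcal K]\sim(k+1)\Big(\frac{4k+2}{\pi}\ln r\Big)^{k}\ \ \text{(open)}.
\]
Substituting these expressions and Proposition~\ref{prop:det} into~\eqref{eq:factor}, we obtain~\eqref{eq:bulk} and~\eqref{eq:open}.

\subsection{Closed boundary}

Lemma~\ref{lem:apriori} and~\eqref{eq:poly} give $\mathcal K\geq c(\ln r)^{k-1}$ for every watermelon. The tail bound~\eqref{eq:tail} holds near the closed boundary as well, so $\mathbf E[\mathcal K]\leq K(\ln r)^{k-1}$. Together with~\eqref{eq:factor} and Proposition~\ref{prop:det}, this gives~\eqref{eq:closed} and completes the proof of Theorem~\ref{th:main}.

\begin{remark}
We have not determined the constant in~\eqref{eq:closed}. The formula $\beta=2\nu'(k)/\pi$ with $\nu(s)=s(s-1)$ suggests $\beta=(4k-2)/\pi$. A proof by our method would require analogues of (F2)--(F4) for reflected walks. In the bulk, the diagonal position of $J$ was used only to evaluate $Q_k$. The proof of Theorem~\ref{th:lln} applies in any direction for which $Q_k\geq r^{-\nu(k)+o(1)}$ is known.
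\end{remark}

\end{document}
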